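\documentclass[parskip]{scrartcl}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\newcommand{\e}{\mathrm{e}}
\newcommand{\half}{\tfrac12}
\newcommand{\sumodd}{\sum_{m\ \mathrm{odd}}}

\title{A short derivation of the bulk, surface and corner free energies
of the square lattice Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baxter's formulae for the bulk, surface and corner
free energies of the anisotropic Ising model on a rectangle with free
boundaries, at any temperature below the critical one. The partition function
is written as a ratio of two Vandermonde-type determinants. These contain only
the eigenvalues of one matrix, so no eigenvectors are needed. The limit of a
large lattice then follows from the characteristic polynomial and Cauchy's
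formula. A convexity argument gives an exponential error bound for every
aspect ratio.
\end{abstract}

\textbf{KEY WORDS:} Ising model, transfer matrices, free boundaries,
corner free energy

\section{Introduction}

In 2012 Vernier and Jacobsen \cite{VJ} used series expansions to conjecture a
product formula for the corner free energy of the isotropic square lattice
Ising model. Baxter \cite{Baxter} derived their formula and extended it to the
anisotropic model. The same calculation gave him the bulk free energy of
Onsager \cite{Onsager} and the surface free energies of McCoy and Wu \cite{MW}.

Let $Z$ be the zero-field partition function for $M$ rows and $N$ columns,
with free boundaries. Let $H,H'>0$ be the vertical and horizontal couplings,
multiplied by the inverse temperature $\beta$. The ordered phase is given by
\begin{equation}\label{defk}
k=(\sinh 2H\,\sinh 2H')^{-1}<1 .
\end{equation}
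We shall prove that throughout this phase
\begin{equation}\label{main}
\log Z=-\beta\,(MNf_b+Mf_s+Nf_s'+f_c)
 +O\bigl(M\e^{-\gamma N}+N\e^{-\gamma M}\bigr),
\end{equation}
where $f_b,f_s,f_s',f_c$ are Baxter's series, stated in (\ref{final}). Here and
below, $\gamma>0$ and the implied constants depend only on $H$ and $H'$. The
prefactors $M$ and $N$ in the error are to be expected, because a domain wall
can cross the lattice at any position. When $M/N$ stays between positive bounds
they can be absorbed by decreasing $\gamma$.

Baxter uses Kaufman's spinors \cite{Kaufman} to reduce the transfer matrix to
dimension $2N$, and finds all its eigenvectors. Two determinants formed from
them give double products over the roots of a polynomial, which he evaluates
separately for even and odd $N$. He asks for a simplification of that working.
Independently, Hucht \cite{H1,H2,H3} studied the finite rectangle and its
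scaling limit. He halved the dimension by a reflection symmetry and obtained
the characteristic polynomial from a two by two recursion. From the normalized
eigenvectors he arrived at Vandermonde and Hankel determinants.

We use the spinors, Hucht's halving and recursion, and the elliptic
parametrization of \cite{Onsager,Baxter}, proving what we need as we go. The
saving comes from three steps.
\begin{itemize}
\item The boundary conditions are generated from one vector by polynomials in
the reduced transfer matrix, as in the Lanczos method. The eigenvectors
therefore cancel without being calculated (section \ref{sec:det}).
\item The only double product that arises is fixed by comparing the
characteristic polynomial at $x$ and $1/x$. This is an elementary case of the
Wiener--Hopf method (section \ref{sec:long}).
\item It suffices to take $N$ even and $M/N$ large, since $\log Z$ is convex in
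each of $M$ and $N$ (section \ref{sec:rot}).
\end{itemize}
We assume only textbook algebra and analysis, including the properties of
$\sn$ listed in section \ref{sec:ell}. No known free energy and no limit
theorem for Toeplitz determinants is used.

\section{The partition function as a determinant}

Set $t=\e^{-2H}=\tanh H^*$ and $\tau=\e^{-2H'}$, and write
\[
c^*=\cosh 2H^*,\quad s^*=\sinh 2H^*=1/\sinh 2H,\quad
c'=\cosh 2H',\quad s'=\sinh 2H'.
\]
Condition (\ref{defk}) says that $H^*<H'$. Hence the numbers
$a=\tau\e^{-2H^*}$ and $b=\tau\e^{2H^*}$ satisfy $0<a<b<1$, and
\begin{equation}\label{ab}
ab=\tau^2,\qquad k=\frac{b-a}{1-ab},\qquad
k'^2=1-k^2=\frac{(1-a^2)(1-b^2)}{(1-ab)^2}.
\end{equation}

Let $s_j$ and $c_j$ be the Pauli matrices that respectively measure and reverse
spin $j$ of a row. The vertical and horizontal edges have the transfer matrices
\[
V_1=(2\sinh 2H)^{N/2}\,\e^{H^*\mathcal A},\qquad V_2=\e^{H'\mathcal B},\qquad
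\mathcal A=\sum_{j=1}^N c_j,\quad \mathcal B=\sum_{j=1}^{N-1}s_js_{j+1}.
\]
Let $\xi$ be the unit vector with equal positive entries. Then
$Z=2^N\xi^TV_2(V_1V_2)^{M-1}\xi$ and $V_1\xi=(2\cosh H)^N\xi$, so
\begin{equation}\label{ZU}
Z=(\cosh H)^{-N}(2\sinh 2H)^{MN/2}\;\xi^TU^M\xi,\qquad
U=\e^{H^*\mathcal A/2}\,\e^{H'\mathcal B}\,\e^{H^*\mathcal A/2}.
\end{equation}

\subsection{Spinor operators}

The matrices $\Gamma_{2j-1}=c_1\cdots c_{j-1}s_j$ and
$\Gamma_{2j}=i\,\Gamma_{2j-1}c_j$ anticommute and have square one. In terms of
them, $c_j=-i\Gamma_{2j-1}\Gamma_{2j}$ and
$s_js_{j+1}=-i\Gamma_{2j}\Gamma_{2j+1}$. Put $\psi_l=i^l\,\Gamma_l$. For $\psi$
in the span of $\psi_1,\dots,\psi_{2N}$ it follows that
\[
[\mathcal A,\psi]=2\widehat A\psi,\qquad [\mathcal B,\psi]=2\widehat B\psi .
\]
Here $\widehat A$ is the linear map that interchanges $\psi_{2j-1}$ and
$\psi_{2j}$. The map $\widehat B$ interchanges $\psi_{2j}$ and $\psi_{2j+1}$,
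and annihilates $\psi_1$ and $\psi_{2N}$. Thus $\psi\mapsto U\psi U^{-1}$ is the
map $\widehat U=\e^{H^*\widehat A}\e^{2H'\widehat B}\e^{H^*\widehat A}$.

Let $\mathcal L_\pm$ be the eigenspaces $\widehat A=\pm1$, and let the suffix
$++$ denote the diagonal block on $\mathcal L_+$. We claim that
\begin{equation}\label{vac}
(\xi^TU^M\xi)^2=\det\,(\widehat U^M)_{++}.
\end{equation}
This is a standard free-fermion identity. It can be proved by the factorization
of Balian and Br\'ezin \cite{BB}, as follows.

Elements of $\mathcal L_\pm$ change the eigenvalue of $\mathcal A$ by $\pm2$, and
$\xi$ has the greatest eigenvalue. So $\mathcal L_+\xi=0$ and
$\xi^T\mathcal L_-=0$. Since anticommutators are scalars, any two elements of
the same space $\mathcal L_\pm$ must anticommute.

The commutators $[\psi,\psi']$ span a Lie algebra that contains $\mathcal A$ and
$\mathcal B$. Regard $H^*,H'$ for the moment as small independent variables. By
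the inverse function theorem $U^M=\e^{J_-}\e^{J_0}\e^{J_+}$, with $J_\pm$ in the
span of $[\mathcal L_\pm,\mathcal L_\pm]$ and $J_0$ in the span of
$[\mathcal L_+,\mathcal L_-]$.

The outer factors affect neither side of (\ref{vac}). Indeed $J_+\xi=0$ and
$\xi^TJ_-=0$; also $J_+$ commutes with $\mathcal L_+$, and conjugation by
$\e^{J_-}$ only adds elements of $\mathcal L_-$. For the middle factor, take
$\psi\in\mathcal L_+$ and $\psi'\in\mathcal L_-$ with anticommutator $\kappa$.
Then $[\psi,\psi']\xi=\kappa\xi$. Commutation with $[\psi,\psi']$ acts on
$\mathcal L_+$ as $\psi''\mapsto2\{\psi',\psi''\}\psi$, which has trace
$2\kappa$. By linearity, both sides of (\ref{vac}) equal the exponential of the
trace of $[J_0,\cdot\,]$ on $\mathcal L_+$. Both sides are entire in $H^*$ and
$H'$, so (\ref{vac}) holds for all their values.

\subsection{The left-right reflection}

Until section \ref{sec:rot} we take $N=2n$ to be even. On the span of the
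vectors $e_l=\psi_{N+l}+\psi_{N+1-l}$, for $1\le l\le N$, the maps
$\widehat A,\widehat B$ act as real symmetric matrices $A,B$:
\[
A:\ e_{2j-1}\leftrightarrow e_{2j}\quad(1\le j\le n);\qquad
B:\ e_{2j}\leftrightarrow e_{2j+1}\quad(1\le j<n),\quad Be_1=e_1,\quad Be_N=0.
\]
In the complementary basis $(-1)^l(\psi_{N+l}-\psi_{N+1-l})$ they act as
$-A,-B$. Hence $\widehat U=X^{-1}\oplus X$, where $X$ is the positive definite
$N$ by $N$ matrix
\begin{equation}\label{defX}
X=\e^{-H^*A}\,\e^{-2H'B}\,\e^{-H^*A},\qquad \det X=\tau .
\end{equation}

Let $Y_\pm$ be the $n$-dimensional eigenspaces $A=\pm1$, and let $Q$ be the
diagonal block of $X^{-M}$ on $Y_+$. The right side of (\ref{vac}) is $\det Q$
times the determinant of the block of $X^M$ on $Y_-$. By Jacobi's identity for
complementary minors, this second determinant is $\tau^M\det Q$. Taking
positive square roots,
\begin{equation}\label{ZQ}
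Z=(\cosh H)^{-N}(2\sinh 2H)^{MN/2}\,\e^{-MH'}\det Q .
\end{equation}

\section{Evaluation of $\det Q$}\label{sec:det}

The vectors $\eta_j^\pm=e_{2j-1}\pm e_{2j}$, for $1\le j\le n$, are a basis of
$Y_\pm$. If $j<n$ then $B^2\eta_j^\pm=\eta_j^\pm$, so
\[
X^{-1}\eta_j^\pm=\e^{H^*(A\pm1)}(c'+s'B)\,\eta_j^\pm,\qquad
X\eta_j^\pm=\e^{-H^*(A\pm1)}(c'-s'B)\,\eta_j^\pm .
\]
Put $S=X+X^{-1}$. Adding the two equations gives
\[
S\eta_j^\pm=2c'c^*\eta_j^\pm+s's^*(A\pm1)B\eta_j^\pm
 =s's^*\eta_{j+1}^\pm+\text{a combination of }\eta_1^\pm,\dots,\eta_j^\pm .
\]
Therefore the vectors $S^j\eta_1^\pm$, for $0\le j<n$, are also a basis of
$Y_\pm$.

Now let $\omega=\e^{H^*A}e_1=\omega_++\omega_-$, where
$\omega_\pm=\half\e^{\pm H^*}\eta_1^\pm$. Because $Be_1=e_1$, we have
$X\omega=\tau\e^{-2H^*A}\omega=a\omega_++b\omega_-$. Hence
\[
(b-X)\,\omega=(b-a)\,\omega_+,\qquad (X-a)\,\omega=(b-a)\,\omega_- .
\]
So $Y_+$ has the basis $S^j(b-X)\omega$ and $Y_-$ has the basis
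$S^j(X-a)\omega$, where $0\le j<n$.

Form the determinant of these $N$ vectors. If we apply $X^{-M}$ to the first $n$
of them, the determinant is multiplied by $\det Q$. Write both determinants in
an eigenbasis of $X$, with eigenvalues $x_1\le\dots\le x_N$. The $i$th component
of $\omega$ is a common factor of row $i$, and cancels from the ratio. With
$\chi_i=x_i+1/x_i$, this leaves the exact formula
\begin{equation}\label{ratio}
\det Q=\frac{D_M}{D_0},\qquad
D_M=\det\Bigl[\;x_i^{-M}(b-x_i)\,\chi_i^{\,j}\ \Big|\ (x_i-a)\,\chi_i^{\,j}\;
\Bigr]_{1\le i\le N,\ 0\le j<n}.
\end{equation}

In $D_0$ we can replace the pair $b-x,\ x-a$ by $1,\ x$, extracting a factor
$b-a$ for each $j$. The functions $1,x,\chi,x\chi,\dots$ are unitriangular
combinations of $1,x,x^{-1},x^2,\dots$, so Vandermonde's formula gives
\begin{equation}\label{D0}
|D_0|=(b-a)^n\prod_i x_i^{1-n}\prod_{i<l}(x_l-x_i).
\end{equation}
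We started from a basis, so $D_0\ne0$ and the $x_i$ are distinct.

\section{The limit of a long lattice}\label{sec:long}

The eigenvalues of $\e^{-2H'B}$ are $\tau$ ($n$ times), $1$ (once) and $1/\tau$
($n-1$ times). By (\ref{defX}) and the minimax principle, the ordered
eigenvalues of $X$ differ from these by factors between $\e^{-2H^*}$ and
$\e^{2H^*}$. Putting $y_j=1/x_{n+1+j}$ for $0\le j<n$, we therefore have
\begin{equation}\label{loc}
x_1,\dots,x_n,\ y_1,\dots,y_{n-1}\in[a,b].
\end{equation}
We shall locate $y_0$ shortly. Define $\Delta=x_1\cdots x_n$ and
\[
F(x)=\prod_{i=1}^n(1-x_ix),\qquad G_0(x)=\prod_{j=1}^{n-1}(1-y_jx),\qquad
G(x)=(1-y_0x)\,G_0(x).
\]

By the Cauchy--Binet formula, $\det Q$ is a combination of the products
$(x_{i_1}\cdots x_{i_n})^{-M}$ with $i_1<\dots<i_n$. The coefficients are
non-negative, are independent of $M$, and sum to one. If $C$ is the coefficient
of the largest product, $\Delta^{-M}$, then
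\begin{equation}\label{sandwich}
C\le\Delta^M\det Q\le C+(by_0)^M .
\end{equation}

We read off $C$ from the Laplace expansion of $D_M$ along its first $n$ columns.
The term in $\Delta^{-M}$ contains two Vandermonde determinants, one in
$\chi_1,\dots,\chi_n$ and one in $\chi_{n+1},\dots,\chi_N$. Use
$|\chi_i-\chi_l|=|x_i-x_l|\,|1-x_ix_l|/(x_ix_l)$ and divide by (\ref{D0}). The
powers of the $x_i$ and $y_j$ cancel, and we get
\begin{equation}\label{defC}
C=\frac{E\,|G(a)|}{(b-a)^n}\prod_{i=1}^n(b-x_i),\qquad
E=\left|\frac{\prod_{i<i'}(1-x_ix_{i'})\,\prod_{j<j'}(1-y_jy_{j'})}
{\prod_{i,j}(1-x_iy_j)}\right| ,
\end{equation}
where $1\le i,i'\le n$ and $0\le j,j'<n$.

\subsection{The characteristic polynomial}

Since $A$ has trace zero,
$P_n(x)=\det(X-x)=\det(\e^{-2H'B}-x\,\e^{2H^*A})$. The last matrix is
tridiagonal. With $h=c'-xc^*$, its diagonal is $h-s',h,\dots,h,h+1-c'$, and its
off-diagonal entries are alternately $-xs^*$ and $-s'$. Hence
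$P_n=d_{2n}+(1-c')\,d_{2n-1}$, where $d_{-1}=1/s'$, $d_0=1$ and
\[
d_{2j+1}=h\,d_{2j}-s'^2d_{2j-1},\qquad d_{2j+2}=h\,d_{2j+1}-(xs^*)^2d_{2j}.
\]
In particular $P_0=2\tau/(1+\tau)$ and $P_1=x^2-(1+\tau)c^*x+\tau$.

The two by two matrix that advances $(d_{2j},d_{2j-1})$ has trace
$1-2c'c^*x+x^2$ and determinant $(xs's^*)^2$. Its eigenvalues are therefore
$-xs's^*z^{\pm1}$, where
\begin{equation}\label{curve}
x+x^{-1}+s's^*(z+z^{-1})=2c'c^* .
\end{equation}
We have $z=-1$ at $x=a^{\pm1}$ and $z=1$ at $x=b^{\pm1}$, and $|z|=1$ only when
$x$ lies on one of the cuts $[a,b]$ and $[1/b,1/a]$. Off these cuts, let
$z(x)=z(1/x)$ be the root with $|z|<1$. It is positive on $|x|=1$. Substitution
in (\ref{curve}) shows that $z(1)=t\coth H'$ and $z(-1)=t\tanh H'$, so
\begin{equation}\label{zz}
z(1)\,z(-1)=t^2 .
\end{equation}

Define, for $|x|<1/b$ and for $b<|x|<1/b$ respectively,
\[
g(x)=\sqrt{(1-ax)(1-bx)},\qquad R(x)=-x\,g(1/x)/g(x),
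\]
taking $g(0)=1$. Then $R(1/x)=1/R(x)$, $R(\pm1)=\mp1$, and
\begin{equation}\label{Rid}
1-R^2=\frac{(1-ab)(1-x^2)}{g(x)^2},\qquad
s's^*(z^{-1}-z)=\frac{g(x)\,g(1/x)}{\tau}.
\end{equation}
Thus the only zero of $1+R$ in the annulus is a simple one at $x=1$.

The solution of the recursion is
\[
P_n(x)=\frac{\tau}{1+\tau}\,(-xs's^*)^n\bigl[(1+R)z^{-n}+(1-R)z^n\bigr].
\]
It is enough to check this for $n=0$ and $n=1$. The first case is clear. In the
second, by (\ref{curve}) and (\ref{Rid}), the right side is
$[\tau(1-2c'c^*x+x^2)+(x-a)(x-b)]/(1+\tau)$, which is $P_1$.

On the other hand $P_n(x)=\tau(-x)^nF(1/x)G(x)/\Delta$, because $\det X=\tau$.
Hence
\begin{equation}\label{exact}
\frac{F(1/x)\,G(x)}{\Delta}
=\frac{(s's^*/z)^n}{1+\tau}\,\bigl[\,1+R+(1-R)\,z^N\bigr].
\end{equation}
As $x\to b$ we have $z\to1$ and $R\to0$. This gives the single product in
(\ref{defC}):
\begin{equation}\label{edge}
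G(b)\prod_{i=1}^n(b-x_i)=\frac{2\Delta\,(b\,s's^*)^n}{1+\tau}.
\end{equation}

\subsection{Evaluation of $E$}

Now let $N$ be large. We write $\simeq$ between two quantities whose ratio is
$1+O(\e^{-\gamma N})$, uniformly in any variable present. We may multiply $N$
such relations together, at the cost of decreasing $\gamma$.

Fix $\rho=b^{1/2}$. On the annulus $\rho\le|x|\le1/\rho$, the function $z^N$ is
uniformly exponentially small. By Rouch\'e's theorem, (\ref{exact}) has a zero
exponentially close to $x=1$. By (\ref{loc}) this zero is $1/y_0$, so
$y_0\simeq1$. It follows that
\begin{equation}\label{approx}
\frac{F(1/x)\,G_0(x)}{\Delta}\simeq\frac{(s's^*/z)^n}{1+\tau}\;\frac{1+R}{1-x}
\end{equation}
on the two boundary circles. Both sides are analytic and non-zero on the
annulus, so by the maximum principle (\ref{approx}) holds throughout it.

Divide (\ref{approx}) by the same relation at $1/x$. The right side becomes
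$-R/x=g(1/x)/g(x)$, which does not depend on $N$. Let $\phi=\log[F/(gG_0)]$,
which is analytic for $|x|<1/b$, with $\phi(0)=0$. We have just shown that
$\exp[\phi(x)-\phi(1/x)]\simeq1$. The exponent is continuous and vanishes at
$x=1$, so it is exponentially small on the annulus. But
\[
\phi(x)=\frac1{2\pi i}\oint_{|x'|=1/\rho}\frac{\phi(x')-\phi(1/x')}{x'-x}\,dx'
\qquad(|x|<1/\rho),
\]
because $\phi(1/x')$ is analytic outside the contour and vanishes at infinity.
Therefore
\begin{equation}\label{FG}
F(x)/G_0(x)\simeq g(x)\qquad\text{for }|x|\le\rho^{-1/2}.
\end{equation}

This relation determines $E$. Squaring the definition (\ref{defC}), and
separating the factors that contain $y_0$, we have exactly
\begin{equation}\label{Esq}
E^2=\frac{G_0(y_0)^2}{F(y_0)^2}\;\times\;
\prod_{i=1}^n\frac{F(x_i)}{G_0(x_i)}\prod_{j=1}^{n-1}\frac{G_0(y_j)}{F(y_j)}
\;\times\;\frac1{F(1)G_0(1)F(-1)G_0(-1)} .
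\end{equation}
The last factor removes the diagonal terms $1-x_i^2$ and $1-y_j^2$.

By (\ref{FG}) the first factor is $\simeq g(1)^{-2}$. Using (\ref{FG}) twice
more, and then (\ref{ab}), the second factor is
\[
\simeq\frac{\prod_{i=1}^n g(x_i)}{\prod_{j=1}^{n-1}g(y_j)}
=\left[\frac{F(a)F(b)}{G_0(a)G_0(b)}\right]^{1/2}
\simeq\bigl[g(a)g(b)\bigr]^{1/2}=k'^{1/2}(1-ab).
\]
For the third factor we put $x=\pm1$ in (\ref{approx}). By (\ref{Rid}), the
function $(1+R)/(1-x)$ equals $(1-ab)/g(1)^2$ at $x=1$, and it equals $1$ at
$x=-1$. With (\ref{zz}), this gives
\[
F(1)G_0(1)F(-1)G_0(-1)\simeq
\frac{\Delta^2\,(s's^*/t)^{2n}\,(1-ab)}{(1+\tau)^2\,g(1)^2}.
\]
Hence $E\simeq k'^{1/4}(1+\tau)\,t^n/[\Delta\,(s's^*)^n]$.

We substitute this and (\ref{edge}) into (\ref{defC}). Since
$bt/(b-a)=(1+t)^2/4=(\e^{-H}\cosh H)^2$, the result is
\begin{equation}\label{Cres}
C\simeq2\,k'^{1/4}\,(\e^{-H}\cosh H)^N\,G(a)/G(b).
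\end{equation}

For large $N$ we have $by_0<\rho$ and $G(a)>G(b)>0$, so $C\ge k'^{1/4}\,2^{-N}$.
Fix an integer $L\ge2$ with $\rho^L\le1/4$. If $M\ge LN$, then (\ref{sandwich})
shows that $\Delta^M\det Q\simeq C$, and (\ref{ZQ}) becomes
\begin{equation}\label{Zres}
Z\simeq2\,k'^{1/4}\,(2\sinh2H)^{MN/2}\,\e^{-MH'-NH}\,\Delta^{-M}\,G(a)/G(b).
\end{equation}

\section{The free energies as contour integrals}

Let $f$ and $h$ be analytic and non-zero on $|x|=\rho$, and let $f$ have winding
number zero. Define
\[
\langle f,h\rangle=\operatorname{Re}\,\frac1{2\pi i}
\oint_{|x|=\rho}\log f\;d\log h .
\]
This does not depend on the branch of $\log f$. Also put $\mu=(x-a)/(x-b)$.

Take $f=F(1/x)G(x)/\Delta$. Here $\log G(x)$ is analytic inside the contour and
vanishes at $0$, while $\log F(1/x)$ is analytic outside it and vanishes at
infinity. So Cauchy's formula gives
\[
\langle f,x\rangle=-\log\Delta,\qquad
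\langle f,\mu\rangle=\log\,[G(a)/G(b)].
\]

By (\ref{exact}), $f\simeq(s's^*/z)^n(1+R)/(1+\tau)$ on the contour. The
function $z$ has winding number zero, because it is positive on $|x|=1$ and has
no zeros in the annulus. So $1+R$ also has winding number zero. Substituting
into (\ref{Zres}), we find
\begin{equation}\label{long}
\log Z=-\beta\,(MNf_b+Mf_s+Nf_s'+f_c)+O(M\e^{-\gamma N})
\end{equation}
for $N$ even and large and $M\ge LN$, where
\begin{equation}\label{ints}
\begin{aligned}
-\beta f_b&=\half\log(2\sinh2H)+\half\langle s's^*/z,\,x\rangle,\\
-\beta f_s&=-H'+\langle(1+R)/(1+\tau),\,x\rangle,\\
-\beta f_s'&=-H+\half\langle1/z,\,\mu\rangle,\\
-\beta f_c&=\log2+\tfrac14\log k'+\langle1+R,\,\mu\rangle .
\end{aligned}
\end{equation}
Constant factors have been dropped from the last two brackets, since $\mu$ has
winding number zero.

\section{The free energies as elliptic series}\label{sec:ell}

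Let $\sn$ have modulus $k$ and quarter-periods $K,K'$. As in \cite{Baxter}, take
$v$ on the imaginary axis between $0$ and $iK'$, and set
\begin{equation}\label{qw}
\sinh2H=-i\sn v,\qquad q=p^2=\e^{-\pi K'/K},\qquad w=\e^{i\pi v/2K},
\end{equation}
so that $0<p<w<1$.

We use the following standard facts \cite[ch.~22]{WW}. The function $\sn^2r$ is
even, has periods $2K$ and $2iK'$, and is of order two. It maps the strip
$0<\operatorname{Im}r<K'$, taken modulo $2K$, one-to-one onto the plane cut along
$[0,1]$ and $[k^{-2},\infty)$. At $r=0,\,K,\,K+iK',\,iK'$ it takes the values
$0,\,1,\,k^{-2},\,\infty$. On the line $\operatorname{Im}r=K'/2$, the function
$k\sn^2r$ has modulus one; it equals $-1$ at $iK'/2$ and $1$ at $K+iK'/2$.
Finally,
\[
\sn(iK'-r)=\frac{-1}{k\sn r},\qquad
\sn^22r=\frac{4\sn^2r\,(1-\sn^2r)(1-k^2\sn^2r)}{(1-k^2\sn^4r)^2}.
\]

There is a point $r$ between $0$ and $iK'/2$ at which $k\sn^2r=-a$. At this
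point, the duplication formula and $b=(k+a)/(1+ka)$ give
$\sn^22r=-4ab/(b-a)^2=-\sinh^22H$. The point is therefore $r=v/2$.

We change variable from $x$ to $\zeta$, by setting
\begin{equation}\label{unif}
\frac{x-a}{1-ax}=k\sn^2r,\qquad \zeta=p\,\e^{-i\pi r/K}.
\end{equation}
By (\ref{ab}), the branch points $x=a,\,b,\,1/b,\,1/a$ of $z$ and $R$ correspond
to $\sn^2r=0,\,1,\,k^{-2},\,\infty$. Hence $x,z,R,\mu$ are meromorphic functions
of $\zeta\ne0$, unchanged by $\zeta\to q^2\zeta$. The cut $x$-plane becomes the
annulus $p<|\zeta|<1/p$, the two unit circles correspond, and we have the
values
\[
\begin{array}{c|cccccccc}
x&a&b&0&-1&1&\infty&1/a&1/b\\ \hline
\zeta&p&-p&p/w&1&-1&w/p&1/p&-1/p
\end{array}
\]
The map $\zeta\to q/\zeta$, that is $r\to-r$, leads to the second sheet. It
fixes $x$, inverts $z$ and negates $R$.

\subsection{The integrals as sums}

The contour in (\ref{ints}) can be moved to a circle just inside $|\zeta|=1$. On
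this circle define $[f]_m=(2\pi i)^{-1}\oint\zeta^m\,d\log f$. When $f$ has
winding number zero, there is a constant $\ell$ such that
\begin{equation}\label{pair}
\log f=\ell-\sum_{m\ne0}\frac{[f]_m}{m}\,\zeta^{-m},\qquad
\langle f,h\rangle=\operatorname{Re}\Bigl\{\ell\,[h]_0
 -\sum_{m\ne0}\frac{[f]_m[h]_{-m}}{m}\Bigr\}.
\end{equation}

If $f(q^2\zeta)=f(\zeta)$, then shrinking the contour by the factor $q^2$
multiplies $[f]_m$ by $q^{2m}$. By the residue theorem, $(1-q^{2m})[f]_m$ is
therefore the sum of $\zeta^m$ over the zeros of $f$ in $q^2\le|\zeta|<1$, minus
the same sum over the poles.

On the first sheet, $z$ has simple zeros at $x=0$ and $x=\infty$. By
(\ref{Rid}), $1+R$ vanishes at $x=1$ on the first sheet and at $x=-1$ on the
second, and it has simple poles at the branch points $1/a$ and $1/b$. From the
values above we obtain, for $m\ne0$,
\[
\renewcommand{\arraystretch}{1.5}
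\begin{array}{c|c|c|l}
f&\text{zeros}&\text{poles}&[f]_m\\ \hline
x&p/w,\ pw&p^3w,\ p^3/w&p^m(w^{-m}+w^m)/(1+q^m)\\
z&p/w,\ p^3w&pw,\ p^3/w&p^m(w^{-m}-w^m)/(1+q^m)\\
\mu&p,\ p&-p,\ -p&4p^m/(1-q^{2m})\ \ (m\text{ odd}),\qquad 0\ \ (m\text{ even})\\
1+R&q,\ -q^2&p^3,\ -p^3&q^m/(1+q^m)\ \ (m\text{ odd}),\\
&&&q^m(1-p^m)^2/(1-q^{2m})\ \ (m\text{ even})
\end{array}
\]
Also $[x]_0=1$ and $[\mu]_0=0$. Below we combine the terms $m$ and $-m$, and a
sum marked ``$m$ odd'' runs over $m=1,3,5,\dots$.

The brackets with $\mu$ do not involve $\ell$. Since $[\mu]_{-m}=-q^m[\mu]_m$,
they are
\begin{equation}\label{sums1}
\langle1/z,\mu\rangle=4\sumodd\frac{q^m(w^{-m}-w^m)}{m(1+q^m)^2},\qquad
\langle1+R,\mu\rangle=4\sumodd\frac{p^m(1+q^{2m})}{m(1+q^m)^2(1-q^m)} .
\end{equation}

The series for $\log(1+R)$ holds in $q<|\zeta|<1$. At $\zeta=p/w$, where $x=0$,
we have $R=\tau$, because $R^2=ab$ there and $R>0$ for $-1\le x<a$. This fixes
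$\ell$, and gives
\[
\Bigl\langle\frac{1+R}{1+\tau},\,x\Bigr\rangle
=\sum_{m\ne0}\frac{[1+R]_m}{m}\bigl\{(w/p)^m-[x]_m\bigr\}
=\sum_{m\ne0}\frac{[1+R]_m}{1+q^m}\;\frac{(w/p)^m-(p/w)^m}{m}.
\]
The terms $m$ and $-m$ are equal when $m$ is odd, and cancel when $m$ is even.
Thus
\begin{equation}\label{sums2}
\Bigl\langle\frac{1+R}{1+\tau},\,x\Bigr\rangle
=2\sumodd\frac{p^m(w^m-q^mw^{-m})}{m(1+q^m)^2}.
\end{equation}

Since $s^*\sinh2H=1$ and $2s'=(1-\tau^2)/\tau$, the first of the equations
(\ref{ints}) can be written
\[
-\beta f_b=H+H'+\half\langle t/z,x\rangle+\half\log(1-\tau^2).
\]
The series for $\log(t/z)$ holds at $\zeta=\pm1$, where (\ref{zz}) fixes its
constant term. This gives
\begin{equation}\label{sums3}
\langle t/z,x\rangle=\sum_{m\ne0}\frac{[z]_m[x]_m-\half[z]_{2m}}{m}
=\sum_{m=1}^\infty\frac{q^m(1-q^m)^2(w^{-2m}-w^{2m})}{m(1+q^m)^2(1+q^{2m})}.
\end{equation}
Lastly, $1+R$ takes the values $1+\tau,\ 1-\tau,\ 1$ at $\zeta=p/w,\ pw,\ p$.
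Evaluating the series for $\log(1+R)$ at these three points, we get
\begin{equation}\label{sums4}
\log(1-\tau^2)=-\sum_{m\ne0}\frac{[1+R]_m\,(w^m+w^{-m}-2)}{m\,p^m}
=-\sum_{m=1}^\infty\frac{q^m(1-q^m)(w^{-m}-w^m)^2}{m(1+q^m)(1+q^{2m})}.
\end{equation}
This time the odd terms cancel, and we have relabelled the even ones.

\subsection{The results}

Collecting (\ref{sums1})--(\ref{sums4}), we have
\begin{equation}\label{final}
\begin{aligned}
-\beta f_b&=H+H'+\sum_{m=1}^\infty
 \frac{q^m(1-q^m)(w^m-q^mw^{-m})(w^{-m}-w^m)}{m(1+q^m)^2(1+q^{2m})},\\
-\beta f_s&=-H'+2\sumodd\frac{q^{m/2}(w^m-q^mw^{-m})}{m(1+q^m)^2},\\
-\beta f_s'&=-H+2\sumodd\frac{q^m(w^{-m}-w^m)}{m(1+q^m)^2},\\
-\beta f_c&=\log2+\tfrac14\log k'
 +4\sumodd\frac{q^{m/2}(1+q^{2m})}{m(1+q^m)^2(1-q^m)} .
\end{aligned}
\end{equation}
These are the four formulae of section 6.2 of \cite{Baxter}. The isotropic
case, which is the one considered in \cite{VJ}, is $w=q^{1/4}$.

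\section{The rotation relation and general $M,N$}\label{sec:rot}

It remains to remove the restrictions on $M$ and $N$ in (\ref{long}). Put
\[
\epsilon(M,N)=\log Z+\beta\,(MNf_b+Mf_s+Nf_s'+f_c).
\]

Turning the lattice through a right angle interchanges $M$ with $N$ and $H$ with
$H'$, and does not change $Z$ or $k$. Since $\sinh2H'=-i\sn(iK'-v)$, it replaces
$w$ by $p/w$. In (\ref{final}) this leaves $f_b$ and $f_c$ unchanged and
interchanges $f_s$ with $f_s'$. So (\ref{long}) gives two estimates:
\begin{align}
\epsilon(M,N)&=O(M\e^{-\gamma N})
 &&\text{for $N$ even and large, } M\ge LN,\label{e1}\\
\epsilon(M,N)&=O(N\e^{-\gamma M})
 &&\text{for $M$ even and large, } N\ge LM.\label{e2}
\end{align}

The matrix $U$ in (\ref{ZU}) is positive definite for every $N$. By the
Cauchy--Schwarz inequality, $\log Z$ is therefore convex in $M$, and by rotation
it is convex in $N$. The same is then true of $\epsilon$.

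Suppose a convex function has modulus at most $\delta$ at three integers
$m_0<m_1<m_2$. On $[m_1,m_2]$ it lies below the chord through the last two
points, and above the line through the first two. So its modulus on that
interval is at most $[1+2(m_2-m_1)]\,\delta$. We use this remark twice.

First let $N$ be even and large, and vary $M$. Take $m_1=2\lfloor N/2L\rfloor$,
$m_0=m_1-2$ and $m_2=LN$. Estimate (\ref{e2}) applies at $m_0$ and $m_1$, and
(\ref{e1}) applies at $m_2$. Hence $\epsilon(M,N)=O(N^2\e^{-\gamma N/L})$ for
$m_1\le M\le LN$. After decreasing $\gamma$, the bound in (\ref{e1}) therefore
holds for all $M\ge N/2$.

Next let $N$ be odd and large, fix $M\ge N$, and vary the number of columns. The
bound just proved applies at $N-3$, $N-1$ and $N+1$, so it holds at $N$ too.

For bounded $N$ the bound is trivial, because $\log Z=O(MN)$. Thus
$\epsilon(M,N)=O(M\e^{-\gamma N})$ whenever $M\ge N$. By rotation,
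$\epsilon(M,N)=O(N\e^{-\gamma M})$ whenever $N\ge M$. This completes the proof
of (\ref{main}).

\section{Summary}

We have proved the expansion (\ref{main}), with the free energies (\ref{final}),
for all ferromagnetic couplings in the ordered phase and for all $M$ and $N$. In
particular $f_c$ depends on the couplings only through $k$, as Baxter found.

The main step is the exact formula (\ref{ratio}), after which only the
characteristic polynomial is needed. It also shows the source of two features
noted in \cite{Baxter}. The four integrals (\ref{ints}) are the pairings of two
functions, $z$ and $1+R$, with two others, $x$ and $\mu$. The factor $k'^{1/4}$
in $\e^{-\beta f_c}$, which equals the spontaneous magnetization, comes from the
double product (\ref{Esq}).

\end{document}
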